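\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{defn*}{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\cP{{\mathcal P}}

\title{Local factors and finite Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Connes and Consani that the product $u=\rho_\infty\prod\rho_p$ of the ratios of local $L$-factors at the archimedean place and at $m$ primes is quasi-inner. A Blaschke product cancels the first $n$ poles of $\rho_\infty$, at the cost of $n$ dimensions, and the resulting function is $O(1/n)$ on the line $\Re(z)=-\frac12$. The primes enter only through a geometric series. For $m\geq1$ the argument bounds the $n$-th characteristic value of the off diagonal part of $u$ by $O(n^{-1/2}(\log n)^{m-1})$. This contains the original bound $O(n^{-1/(2m)})$ and improves it for $m\geq2$. We also show that the exponent $\frac12$ is optimal.
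\end{abstract}

\section{Introduction}

In their work on Weil positivity \cite{scaling,weil}, Connes and Consani were led to study the ratios
\[
\rho_\infty(z)=\pi^{\frac12-z}\,\frac{\Gamma(z/2)}{\Gamma((1-z)/2)},\qquad
\rho_p(z)=\frac{1-p^{z-1}}{1-p^{-z}}
\]
of the local factors of the Riemann zeta function at $z$ and at $1-z$. These ratios have modulus one on the critical line, where $1-z=\bar z$. They have poles in the half-plane $\C_-=\{z\mid\Re(z)<\frac12\}$, so they are not inner there. The appropriate weaker notion was introduced in \cite{CC}. Let $L^2$ be the space of square integrable functions on the critical line, and $\cP$ the orthogonal projection onto the Hardy space $H^2=H^2(\C_-)$.

\begin{defn*}
The off diagonal part of a bounded function $f$ on the critical line is the Hankel operator
\[
H_f:H^2\to (H^2)^\perp,\qquad H_f\,\xi=(1-\cP)(f\xi).
\]
One calls $f$ quasi-inner when $|f|=1$ and $H_f$ is compact.
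\end{defn*}

The characteristic value $\mu_n(T)$ of a bounded operator $T$ is the infimum of the norms of its restrictions to closed subspaces of codimension at most $n$. Thus $T$ is compact exactly when $\mu_n(T)\to0$. It is an infinitesimal of order $\alpha$ if $\mu_n(T)=O(n^{-\alpha})$, and of infinite order if this holds for every $\alpha$.

Throughout, $F$ is a set of places of $\Q$ formed of $\infty$ and of $m\geq 0$ primes, and $u=u(F)=\prod_{v\in F}\rho_v$. The main theorem of \cite{CC} asserts that $u$ is quasi-inner, with $H_u$ of infinite order for $m=0$ and of order $\frac1{2m}$ for $m\geq1$ (Theorems 2.1, 4.1 and 4.8 there). We prove it in the following stronger form.

\begin{thm*}
The function $u=\rho_\infty\prod\rho_p$ is quasi-inner relative to $\C_-$.\newline
$(i)$~If $m=0$, then $\mu_n(H_u)\leq(2\pi/n)^n$ for all $n\geq1$, so $H_u$ is of infinite order.\newline
$(ii)$~If $m\geq1$, then $\mu_n(H_u)=O\big(n^{-1/2}(\log n)^{m-1}\big)$, so $H_u$ is of order $\frac1{2m}$.
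\end{thm*}

The only earlier proof known to us is that of \cite{CC}. It computes the off diagonal parts of $\rho_\infty$, $\rho_p$ and $\rho_\infty\rho_p$ as infinite sums of residues, and analyses the Gram matrix of the vectors attached to the poles of $\rho_p$. Poles belonging to different primes come arbitrarily close to each other, so $\rho_\infty$ is then split by the Gauss multiplication formula into $m$ factors, one for each prime. This splitting is the source of the exponent $\frac1{2m}$. The theorem has recently been put to use in \cite[\S 8.3]{ACL}, as a compactness property of the semi-local cutoff projections.

The proof below computes no residue and treats all the primes at once. In Section \ref{sectinfty} we derive one inequality, Lemma \ref{key}, from $\Gamma(w+1)=w\Gamma(w)$ and a shift of the line of integration. Part $(i)$ is a special case. In Section \ref{sectprod} we expand $\prod(1-p^{-z})^{-1}$ on the critical line and sum this inequality over the terms, which gives $(ii)$. The terms $k^{-z}$ are entire, so the poles of the $\rho_p$ never appear. The method gives estimates only, and does not reproduce the explicit residue expansions of \cite{CC}.

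The tools are classical. Bounding $\mu_n$ by means of a Blaschke product of degree $n$ is the elementary half of the theorem of Adamyan, Arov and Krein \cite{AAK}. That theory, and the displacement of the line of integration, were applied to Hankel operators with analytic symbols by Grudsky and Rybkin in their study of the KdV equation; see \cite{GR} and \cite[Lemma 2.2]{R}. Sums over the integers whose prime factors lie in $F$ are familiar from the semi-local framework of \cite{Co,CCM}.

Section \ref{sectcompl} is not needed for the main theorem. There we show that for $m\geq1$ the exponent $\frac12$ cannot be increased, and we recover the result of \cite{CC} on Sonin spaces.

\section{The function $\rho_\infty$ with $n$ poles removed}\label{sectinfty}

In this section we prove the inequality on which the paper rests. We write $L_\sigma$ for the line $\Re(z)=\sigma$, oriented upwards, and $H^\infty=H^\infty(\C_-)$. We use three standard facts about $H^2$ (see \cite{Ga}):
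\begin{itemize}
\item $(H^2)^\perp$ consists of the complex conjugates of the elements of $H^2$;
\item $\|\xi\|_{L^2(L_\sigma)}\leq\|\xi\|$ for $\xi\in H^2$ and $\sigma\leq\frac12$;
\item the rational functions belonging to $H^2$ are dense in it.
\end{itemize}

\begin{lem}\label{shift}
Let $f$ be holomorphic and bounded on the closed strip $\sigma\leq\Re(z)\leq\frac12$. Then $\|H_f\|\leq\sup_{L_\sigma}|f|$.
\end{lem}

\begin{proof}
Let $\xi,\eta\in H^2$ be rational. Then $f\xi\eta$ is holomorphic on the strip and $O(|z|^{-2})$ at infinity. By Cauchy's theorem and the Cauchy--Schwarz inequality,
\[
|\langle\bar\eta\mid H_f\xi\rangle|=\Big|\int_{L_{1/2}}f\xi\eta\,dz\Big|
=\Big|\int_{L_\sigma}f\xi\eta\,dz\Big|\leq\sup_{L_\sigma}|f|\;\|\xi\|\,\|\eta\|.
\]
The result follows by density.
\end{proof}

For $n\geq1$, consider the Blaschke product of $\C_-$ which vanishes at the first $n$ poles of $\rho_\infty$,
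\[
b_n(z):=\prod_{j=0}^{n-1}\frac{z+2j}{1-z+2j}.
\]
Multiplication by $b_n$ maps $H^2$ isometrically onto the subspace of functions vanishing at these points, which has codimension $n$. For $f$ bounded and $h\in H^\infty$ one has $H_{fh}(b_n\xi)=H_{fb_n}(h\xi)$, and therefore
\begin{equation}\label{codim}
\mu_n(H_{fh})\leq\|h\|_\infty\,\|H_{fb_n}\|.
\end{equation}
The identity $\Gamma(w+1)=w\Gamma(w)$ gives
\[
r_n(z):=\rho_\infty(z)\,b_n(z)=\pi^{\frac12-z}\,\frac{\Gamma\big(n+\frac z2\big)}{\Gamma\big(n+\frac{1-z}2\big)}.
\]

\begin{lem}\label{key}
For all integers $n\geq 1$ and $0\leq\ell\leq n$, and every real $k>0$, one has
\begin{equation}\label{keyineq}
\|H_{r_nk^{-z}}\|\leq k^{-1/2}\Big(\frac{2\pi k}{n}\Big)^{\ell}.
\end{equation}
\end{lem}

\begin{proof}
The function $r_n$ is holomorphic for $\Re(z)>-2n$. Stirling's formula states that $|\Gamma(x+iy)|\sim\sqrt{2\pi}\,|y|^{x-\frac12}e^{-\pi|y|/2}$ as $|y|\to\infty$, uniformly for bounded $x$. For fixed $n$ it gives $|r_n(\sigma+it)|=O(|t|^{\sigma-\frac12})$, uniformly for bounded $\sigma$. Hence $r_nk^{-z}$ is holomorphic and bounded on the strip $\frac12-\ell\leq\Re(z)\leq\frac12$.

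Let $\Re(z)=\frac12-\ell$ and $w=n+\frac z2$. Then $n+\frac{1-z}2=\bar w+\ell$ and $\Re(w)\geq\frac n2$, so that
\[
|r_n(z)|=\pi^\ell\,\Big|\frac{\Gamma(w)}{\Gamma(w+\ell)}\Big|
=\prod_{j=0}^{\ell-1}\frac{\pi}{|w+j|}\leq\Big(\frac{2\pi}n\Big)^\ell .
\]
On the same line $|k^{-z}|=k^{\ell-\frac12}$, and Lemma \ref{shift} gives \eqref{keyineq}.
\end{proof}

Part $(i)$ of the main theorem is now immediate.

\begin{thm}\label{thminfty}
One has $\mu_n(H_{\rho_\infty})\leq(2\pi/n)^n$ for all $n\geq1$.
\end{thm}

\begin{proof}
Apply \eqref{codim} with $f=\rho_\infty$, $h=1$, and \eqref{keyineq} with $k=1$, $\ell=n$.
\end{proof}

\section{The off diagonal part of $\rho_\infty\prod\rho_p$ is compact}\label{sectprod}

We now bring in the primes and prove part $(ii)$. Let $M$ be the set of positive integers all of whose prime factors belong to $F$. Note that
\[
\sum_{k\in M}k^{-1/2}=\prod_{p\in F}(1-p^{-1/2})^{-1}<\infty .
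\]

\begin{thm}\label{thmprod}
Let $m\geq1$. For every $n\geq1$ one has
\begin{equation}\label{main}
\mu_n(H_u)\leq2^m\sum_{k\in M}k^{-1/2}\min\Big(1,\frac{2\pi k}n\Big).
\end{equation}
Consequently $u$ is quasi-inner, and $\mu_n(H_u)=O\big(n^{-1/2}(\log n)^{m-1}\big)$.
\end{thm}

\begin{proof}
On the critical line one has the uniformly convergent expansion
\[
u=N\rho_\infty\sum_{k\in M}k^{-z},\qquad N(z):=\prod_{p\in F}(1-p^{z-1}),
\]
where $N\in H^\infty$ and $\|N\|_\infty\leq2^m$. Since $\|H_f\|\leq\|f\|_\infty$, Hankel operators may be summed term by term, and \eqref{codim} with $h=N$ gives
\[
\mu_n(H_u)\leq2^m\sum_{k\in M}\|H_{r_nk^{-z}}\|.
\]
The cases $\ell=0$ and $\ell=1$ of \eqref{keyineq} yield \eqref{main}. By dominated convergence the right hand side of \eqref{main} tends to $0$ as $n\to\infty$. Thus $u$ is quasi-inner.

To obtain the rate we group the terms dyadically. The interval $[2^j,2^{j+1})$ contains at most $(j+1)^{m-1}$ elements of $M$. Indeed, the exponents of the first $m-1$ primes lie in $\{0,\dots,j\}$, and they leave at most one choice for the exponent of the last prime. Let $2^s\leq n<2^{s+1}$. For $k\in[2^j,2^{j+1})$ one has
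\[
k^{-1/2}\min\Big(1,\frac{2\pi k}n\Big)\leq\min\big(2^{-j/2},\,9\cdot2^{j/2-s}\big)\leq9\cdot2^{-s/2}\,2^{-|j-s|/2}.
\]
Since $j+1\leq(s+1)(|j-s|+1)$, the sum in \eqref{main} is at most
\[
9\cdot2^{-s/2}(s+1)^{m-1}\sum_{d\in\Z}(|d|+1)^{m-1}2^{-|d|/2}=O\big(n^{-1/2}(\log n)^{m-1}\big).\qedhere
\]
\end{proof}

For $m=1$ this bound is $O(n^{-1/2})$, and for $m\geq2$ it is $o(n^{-1/(2m)})$. In both cases $H_u$ is an infinitesimal of order $\frac1{2m}$, and the proof of the main theorem is complete.

\begin{rmk}\label{scale}
Let $\lambda>0$. Using \eqref{keyineq} with $\lambda k$ in place of $k$, the same argument shows that $\lambda^{\frac12-z}u$ is quasi-inner, for every $m\geq0$.
\end{rmk}

\section{The exponent $\frac12$ and Sonin spaces}\label{sectcompl}

This section contains two complements, which are independent of each other.

\subsection{The operator $H_u$ is not Hilbert--Schmidt}

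For one prime, the exponent $\frac12$ arises in \cite[\S4.2]{CC} from the size of $\rho_\infty$ at the poles of $\rho_p$. The same poles give a lower bound for any number of primes.

\begin{prop}
Let $m\geq1$ and $a>0$. Then $\sum_n\mu_n(H_u)^a<\infty$ if and only if $a>2$. In particular $H_u$ is not of order $\alpha$ for any $\alpha>\frac12$.
\end{prop}

\begin{proof}
By Theorem \ref{thmprod} it suffices to show that $H_u$ is not Hilbert--Schmidt. Suppose that it is. Fix a prime $p\in F$, and for $j\geq1$ put $\beta_j=2\pi ij/\log p$ and
\[
\xi_j(z):=\int_0^{\log p}e^{-\beta_jx}e^{xz}\,dx=\frac{p^z-1}{z-\beta_j}.
\]
The functions $e^{-\beta_jx}$ are orthogonal and of equal norm in $L^2(0,\log p)$. By Plancherel's theorem, $g\mapsto\int_0^{\log p}g(x)e^{xz}dx$ is a bounded map from this space to $H^2$. Hence the $\|\xi_j\|$ are bounded and $\sum_j\|H_u\xi_j\|^2<\infty$. Let $h\in H^\infty$ be the product of the $q^z-1$ over the primes $q\neq p$ of $F$. The numbers
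\[
I_j:=\int_{L_{1/2}}u\,h\,\xi_j^2\,dz
\]
satisfy $|I_j|\leq\|H_u\xi_j\|\,\|h\xi_j\|$, so they are square summable.

With $Q$ the product of the primes of $F$, the integrand equals $G(z)(z-\beta_j)^{-2}$, where
\[
G(z):=(p^z-1)\,\rho_\infty(z)\,N(z)\,Q^z .
\]
The first factor cancels the pole of $\rho_\infty$ at $0$, and Stirling's formula gives $|\rho_\infty(\sigma+it)|\sim(|t|/2\pi)^{\sigma-\frac12}$. So $G$ is holomorphic and bounded for $|\Re(z)|\leq\frac12$, and moving the integral to $L_{-1/2}$ gives
\[
I_j=2\pi i\,G'(\beta_j)+O\Big(\int_{-\infty}^\infty\frac{dt}{(1+|t|)\,\big(1+(t-|\beta_j|)^2\big)}\Big).
\]
Splitting the last integral at $|t|=|\beta_j|/2$ shows that it is $O(1/j)$. Since $|N|\geq2^{-m}$ on the imaginary axis,
\[
|G'(\beta_j)|=\log p\;|\rho_\infty(\beta_j)|\,|N(\beta_j)|\geq c\,j^{-1/2}
\]
for some $c>0$ and all large $j$. Thus $\sum|I_j|^2=\infty$, a contradiction.
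\end{proof}

\subsection{The kernel of $u_{22}$}

For a bounded function $f$, let $f_{22}$ be the operator $\xi\mapsto(1-\cP)(f\xi)$ on $(H^2)^\perp$. The Sonin space of $u$ is defined in \cite{CC} as
\[
S(u):=\ker u_{22}=\{\xi\in(H^2)^\perp\mid u\xi\in H^2\}.
\]
The next statement is \cite[Theorem 5.3]{CC}. There, part $(i)$ is reduced to the classical fact that Sonin's space of $\mathbb R$ is infinite dimensional. Here it follows from compactness. The argument for $(ii)$ is that of \cite{CC}.

\begin{prop}
$(i)$~The space $S(u(F))$ has infinite dimension.\newline
$(ii)$~If $F'\supset F$ is finite, multiplication by $D=\prod_{p\in F'\setminus F}(1-p^{-z})$ embeds $S(u(F))$ in $S(u(F'))$.
\end{prop}

\begin{proof}
$(i)$~Write $u=\theta v$, where $\theta$ is the inner function $2^{z-\frac12}$. By Remark \ref{scale}, $H_v$ is compact. As $|v|=1$, one has $v_{22}v_{22}^*=1-H_vH_v^*$, so the range of $v_{22}$ has finite codimension in $(H^2)^\perp$. The subspace $K=\bar\theta H^2\ominus H^2$ of $(H^2)^\perp$ is isomorphic to $L^2(0,\log2)$ by the Paley--Wiener theorem. Its preimage under $v_{22}$ is therefore infinite dimensional. For $\xi$ in this preimage one has $v\xi\in H^2\oplus K=\bar\theta H^2$, that is, $u\xi\in H^2$.

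$(ii)$~The function $D$ is bounded and holomorphic to the right of the critical line and has no zero on it. So it acts injectively on $(H^2)^\perp$. Moreover $u(F')D=u(F)\prod_{p\in F'\setminus F}(1-p^{z-1})$, and the last product lies in $H^\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAK} V.~M. Adamyan, D.~Z. Arov, M.~G. Krein, \emph{Analytic properties of Schmidt pairs for a Hankel operator and the generalized Schur--Takagi problem}, Math. USSR-Sb. 15 (1971), 31--73.

\bibitem{ACL} R. Andrews, A. Connes, A. La Gatta, \emph{The uncertainty operator, the Weil ground state and the zeros of zeta: a numerical study and conditional positivity of the Weil quadratic form}, arXiv:2611.13129.

\bibitem{Co} A. Connes, \emph{Trace formula in noncommutative geometry and the zeros of the Riemann zeta function}, Selecta Math. (N.S.) 5 (1999), 29--106.

\bibitem{scaling} A. Connes, C. Consani, \emph{The scaling Hamiltonian}, J. Operator Theory 85 (2021).

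\bibitem{weil} A. Connes, C. Consani, \emph{Weil positivity and trace formula, the archimedean place}, Selecta Math. (N.S.) 27 (2021).

\bibitem{CC} A. Connes, C. Consani, \emph{Quasi-inner functions and local factors}, J. Number Theory 226 (2021), 139--167; arXiv:2008.10974.

\bibitem{CCM} A. Connes, C. Consani, H. Moscovici, \emph{Zeta zeros and prolate wave operators}, arXiv:2310.18423.

\bibitem{Ga} J.~B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem{GR} S. Grudsky, A. Rybkin, \emph{Soliton theory and Hankel operators}, arXiv:1310.3873.

\bibitem{R} A. Rybkin, \emph{The effect of a positive bound state on the KdV solution. A case study}, arXiv:1905.08373.

\end{thebibliography}

\end{document}
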